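\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\D}{\mathcal{D}}
\newcommand{\M}{\mathcal{M}}

\begin{document}

\title{Kosterlitz-Thouless Scaling of Vortex Cores\\ in (2+1)d Conformal Fluids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Evslin and Krishnan found numerically that stationary vortices with no energy flux in a viscous (2+1)-dimensional conformal fluid come in two phases. We classify these vortices analytically. There is exactly one for each asymptotic temperature and vorticity. It ends in a subsonic core, on a circle where the fluid reaches the speed of light, or in a new logarithmic core where the inflow is exactly sonic. The last occurs at a finite, nonempty set of Reynolds numbers, all between $1/64$ and $1/2$. Every transition between the two phases is governed by the Kosterlitz-Thouless flow equations. The radius of the light-speed circle vanishes with an essential singularity, whose coefficient is universally related to the core exponent on the other side of the transition.
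\end{abstract}

\section{Introduction}

Far from its center a relativistic vortex has the familiar $1/r$ rotational velocity, but this profile cannot continue all the way in. Evslin and Krishnan \cite{EK} integrated the equations of a viscous conformal fluid inwards and saw it end in two ways. Slow or cold vortices reach the origin with a bounded velocity. Fast or hot vortices reach the speed of light at a finite radius $r_c$.

Are these the only possibilities, and how does one turn into the other? In this note we answer both questions without numerical input. There is exactly one more possibility, which separates the other two. Near it the radial evolution of the fluid reduces to the renormalization group flow of the Kosterlitz-Thouless transition, with the rotational velocity in the role of the fugacity.

\subsection{Motivation}

Vortices are the natural building blocks of two-dimensional turbulence, and the fluid/gravity map \cite{BHMR} relates flows of conformal fluids to black branes. This was the reason for studying them in \cite{EK}. That paper obtained the leading behavior of both kinds of core by balancing terms in the equations. The existence of the vortices, and the fact that they actually approach these cores, rested on numerical integration from an assumed power series at infinity. The transition was found at $\omega T_0\approx0.1$, where $\omega$ is the integrated vorticity and $T_0$ the asymptotic temperature. The review \cite{Ev} observes that the bounded solutions remain subsonic and discusses gravity duals. Slow vortices in 3+1 dimensions were constructed in \cite{Burgers}.

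Stationary relativistic shear flows have recently been studied between plates \cite{GNSD} and, in the Eckart frame, between cylinders \cite{Gelekva}. These flows share with the vortex a transverse Landau frame velocity caused by viscous heating. They are bounded by walls, however, and have no core. We know of no analytic treatment of the vortex phase diagram, or of its critical behavior.

\subsection{Summary of Results}\label{summary}

Let $u$ and $v$ be the inward and rotational components of the relativistic velocity. By a \emph{vortex} we mean a stationary, axially symmetric solution of the first order Landau frame equations with no radial energy flux and a nonzero angular momentum flux, such that $u,v\to0$ and $T\to T_0>0$ as $r\to\infty$. It is continued inwards as far as possible. No expansion at infinity is assumed. We will see that $2\pi rv$ has a limit $\omega\neq0$, which a reflection makes positive. Up to scale, the vortex depends only on the Reynolds number
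\begin{equation}
\lambda=\frac{\omega T_0}{2\pi}\,\frac{s}{\eta},
\end{equation}
where $\eta/s$ is the constant ratio of shear viscosity to entropy density. For the holographic fluid $\lambda=2\omega T_0$. Below, $\sim$ always means that the ratio tends to one. We prove the following.

\begin{enumerate}
\item For each $T_0>0$ and $\omega>0$ there is exactly one vortex. It has $u,v>0$, and its Lorentz factor increases strictly towards the center.

\item Every vortex ends in one of three ways.

\emph{Subsonic core.} As $r\to0$, $u\to u_0$ with $\sqrt{2\lambda}<u_0<1$, and for some $C>0$
\begin{equation}
v\sim Cr^\beta,\qquad \beta=\frac{1-u_0^2}{1+u_0^2},\qquad T\sim\frac{\eta}{s}\,\frac{u_0}{r}.\label{sub}
\end{equation}
\emph{Critical core.} As $r\to0$,
\begin{equation}
1-u\sim\frac{1}{\ln(\omega/r)},\qquad v\sim\frac{\sqrt2}{\ln(\omega/r)},\qquad T\sim\frac{\eta}{s}\,\frac1r.\label{crit}
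\end{equation}
The true inflow velocity tends to $1/\sqrt2$, the speed of sound.

\emph{Wall.} As $r$ decreases to some $r_c>0$,
\begin{equation}
u\to\sqrt3,\qquad v\sim2\sqrt{\frac{r_c}{r-r_c}},\qquad T\sim\frac{\eta}{s}\,\frac{2\sqrt3}{r-r_c}.\label{wall}
\end{equation}

\item If $\lambda\le1/64$ the core is subsonic and $u_0<4\sqrt\lambda$. If $\lambda\ge1/2$ there is a wall. The core is critical for only finitely many $\lambda$. The phase can change only at these values, and it does change at one of them at least.

\item For each critical value $\lambda_*$ there are an integer $k\ge1$ and a constant $B>0$ such that, as $\lambda\to\lambda_*$,
\begin{equation}
\beta\sim B|\lambda-\lambda_*|^{k/2},\qquad \ln\frac{\omega}{r_c}\sim\frac{\pi}{B|\lambda-\lambda_*|^{k/2}}\label{scaling}
\end{equation}
along subsonic vortices and along vortices with a wall respectively. The phase changes at $\lambda_*$ if and only if $k$ is odd. In that case, evaluating $\beta$ and $r_c$ at equal distances on the two sides of $\lambda_*$,
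\begin{equation}
\beta\,\ln\frac{\omega}{r_c}\longrightarrow\pi.\label{universal}
\end{equation}
\end{enumerate}

The local forms (\ref{sub}) and (\ref{wall}) are due to \cite{EK}. What is new about them is that they are attained and that, together with (\ref{crit}), they exhaust the possibilities. The critical core, the bounds on $\lambda$ and the scaling laws are new. The scaling laws also correct the numerical picture. It was reported in \cite{EK} that the exponent $\delta=\beta-1$ approaches $-1$ linearly at the transition. This cannot hold asymptotically, since $k$ is odd there.

We do not prove that there is only one critical value, or that $k=1$. The numerics of \cite{EK} show a single transition, at $\lambda\approx0.2$, and $k=1$ is the case without an accidental tangency. None of the statements above depends on either point.

In Section \ref{eom} we choose variables in which the equations have two monotone quantities. Section \ref{phases} uses them to find the phases, and Section \ref{critical} treats the transition. Three estimates are left to the appendices.

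\section{Equations of Motion without Energy Flux}\label{eom}

The stress tensor is
\begin{equation}
T^{\mu\nu}=P(g^{\mu\nu}+3U^\mu U^\nu)-\eta\sigma^{\mu\nu},\qquad P\propto T^3,\quad \eta\propto T^2,\quad s=3P/T,
\end{equation}
where $\sigma_{\mu\nu}$ is the transverse projection of $\nabla_\mu U_\nu+\nabla_\nu U_\mu-g_{\mu\nu}\nabla\cdot U$. In the orthonormal polar frame we write
\begin{equation}
U=\gamma e_t-ue_r+ve_\phi,\qquad W=u^2+v^2=\gamma^2-1,\qquad c^2=1+u^2.
\end{equation}
A prime will denote the \emph{inward} derivative
\begin{equation}
{}'=\frac{d}{d\zeta}=-c^2r\frac{d}{dr}.
\end{equation}
The space orthogonal to $U$ is spanned by the unit vectors $M=(ve_t+\gamma e_\phi)/c$ and $N=ce_r-u(\gamma e_t+ve_\phi)/c$. Using $\partial_\phi U=-ue_\phi-ve_r$ one finds $r\sigma=\Sigma_1(NN-MM)+\Sigma_2(NM+MN)$, where
\begin{equation}
c^2\Sigma_1=u'+u(c^2+2v^2),\qquad c^2\Sigma_2=v\gamma'-\gamma v'+(u^2-1)v\gamma.
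\end{equation}
In particular $r\sigma^{rt}=-\gamma'-\gamma W$ and $r\sigma^{r\phi}=-v'-v(1+v^2)$.

Conservation of energy and angular momentum makes $rT^{rt}$ and $J=r^2T^{r\phi}$ constant. The first vanishes by assumption, and we may take $J>0$. In the notation of \cite{EK}, $c_1=0$ and $c_2=-2J$. Define the dimensionless temperature and flux
\begin{equation}
\tau=\frac{s}{\eta}\,rT,\qquad q=\frac{J}{r\eta}\propto\frac{r}{\tau^2}.
\end{equation}
The two conservation laws become
\begin{equation}
\gamma'=\gamma(\tau u-W),\qquad v'=q+v(\tau u-1-v^2).\label{flux}
\end{equation}
They imply, with $V=v/\gamma$,
\begin{align}
uu'&=c^2u(\tau-u)-2u^2v^2-qv,\label{ueq}\\
V'&=q/\gamma-(1-u^2)V,\label{Veq}
\end{align}
and therefore $c^2u(\tau-\Sigma_1)=qv$ and $c^2\Sigma_2=-q\gamma$.

The component of the conservation law along $U$ is the entropy equation $\nabla\cdot(sU)=\eta\,\sigma^{\mu\nu}\sigma_{\mu\nu}/2T$, that is
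\begin{equation}
(rsu)'=\frac{c^2rs}{\tau}\,(\Sigma_1^2+\Sigma_2^2)>0.\label{entropy}
\end{equation}
Given (\ref{flux}), it is equivalent to the radial momentum equation wherever $u\ne0$. Inserting $rs\propto\tau^2/r$ and using $v^2+u^2\gamma^2=c^2W$, it becomes
\begin{equation}
\tau'=\tau v^2-\frac{q}{2u^2}\Big(\tau v-\frac{qW}{u}\Big).\label{taueq}
\end{equation}
Eqs.~(\ref{flux}) and (\ref{taueq}), together with $(q\tau^2)'=-c^2q\tau^2$, are a complete set of equations.

Where $u,v>0$ we trade $(u,v,\tau,q)$ for $(W,n,p,\xi)$, with
\begin{equation}
n=\frac{u^2}{W},\qquad p=\frac{\tau u}{W},\qquad \xi=\frac{q}{pv}.
\end{equation}
We also use the abbreviations
\begin{equation}
m=1-n,\qquad a=\frac vu=\sqrt{\frac mn},\qquad E=\frac{p(1-\xi)}{n}.
\end{equation}
Then $(\ln v)'=p\xi-1+W(p-m)$ and $(\ln\tau)'=m(W-\xi E/2)$, and the equations of motion take the form
\begin{align}
W'&=2W(1+W)(p-1),\label{W}\\
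n'&=2nm(E-W),\label{n}\\
p'&=p\,\big[(1-\tfrac12\xi)mE-(1+W)(p-1)\big],\label{p}\\
\xi'&=\xi\,\big[nE+(\tfrac32\xi-1)mE-1-2W\big].\label{xi}
\end{align}
This system contains no parameters. Two consequences will be needed. The first is
\begin{equation}
E'=E\big[2mW-(1-\xi)mE-(1+W)(p-1)\big]+\frac{p\xi}{n}\big[1+2W-\tfrac12(1+n)E\big].\label{E}
\end{equation}
The second concerns the combination
\begin{equation}
\Lambda=\tau^2\sqrt n=\frac{Wp^2}{\sqrt n},\qquad(\ln\Lambda)'=m\big[(1-\xi)E+W\big].\label{Lambda}
\end{equation}
We will see that $\Lambda$ is a running Reynolds number, which starts at $2\lambda$ and grows towards the core.

\section{Asymptotics and Phases}\label{phases}

\subsection{Large radius behavior}\label{far}

We first derive the falloffs of an arbitrary vortex. Since $T\to T_0$, both $\tau/r$ and $rq$ have positive limits. Eq.~(\ref{Veq}) reads
\[
r\,\partial_rV=(1+o(1))V-(1+o(1))q.
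\]
Its homogeneous solutions grow like $r^{1+o(1)}$, and its only bounded solution has $V\sim q/2$. So $v\sim q/2$, the limit $\omega$ exists and equals $\pi J/\eta(T_0)$, and $\tau v\to\lambda$.

By (\ref{entropy}), $rsu$ is a strictly decreasing function of $r$. If it did not tend to zero, $r|u|$ would be bounded below at large $r$. Then $qv/u\to0$, and (\ref{ueq}) would give $\partial_ru\to-T_0s/\eta$, contradicting $u\to0$. So $rsu$ decreases to zero, and $u>0$ everywhere.

Next let $\tilde u=r^3u/K$, where $K=\lim r^3qv/\tau>0$. Eq.~(\ref{ueq}) gives
\[
(\ln\tilde u)'=\frac\tau u\Big(c^2-\frac{1+o(1)}{\tilde u}\Big)-4c^2-2v^2,
\]
and $\tau/u\to\infty$. For any $\epsilon>0$ and large $r$, it follows that $r\partial_r\ln\tilde u$ is below $-1$ when $\tilde u\ge1+\epsilon$ and above $1$ when $\tilde u\le1-\epsilon$. Hence $\tilde u\to1$, that is $u\sim2\lambda^2/\tau^3$. In the new variables this says that $n\sim4\lambda^2/\tau^4$, $\xi\to1$, $p\to2$ and $\Lambda\to2\lambda$.

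Finally, since $nE=p(1-\xi)\to0$, Eq.~(\ref{E}) gives
\[
nE'=2-E+o(1)\,(1+|E|).
\]
If $|E-2|$ exceeded $\epsilon$ at some sufficiently large radius, it would grow outwards with $r\partial_r\ln|E-2|\ge1/(2n)$. This is faster than any power of $r$ and contradicts $nE\to0$. Thus every vortex satisfies
\begin{equation}
n\to0,\qquad p\to2,\qquad E\to2,\qquad\Lambda\to2\lambda\qquad(r\to\infty).\label{bc}
\end{equation}

In Appendix A we show that for each $\lambda>0$ exactly one orbit of (\ref{W})--(\ref{xi}) satisfies (\ref{bc}), and that it depends analytically on $\lambda$. Conversely, this orbit is a vortex. Given $J$, the radius is fixed by $r\propto q\tau^2/J$, and it diverges as $n\to0$. The velocities vanish there because $W=\Lambda\sqrt n/p^2$. The temperature $T\propto J/(\tau q)$ has a positive limit because $\tau q=\Lambda\xi\sqrt m\to2\lambda$.

\subsection{Two monotone quantities}

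By (\ref{bc}), at large radius a vortex lies in the region
\begin{equation}
\D:\qquad W>0,\quad0<n<1,\quad p\ge1,\quad0\le\xi<1,
\end{equation}
in which $E>0$. An orbit cannot leave $\D$ through $p=1$, where $p'>0$, or through $\xi=1$, where $\xi'=-1-2W<0$. The surfaces $W=0$, $n=1$ and $\xi=0$ are invariant.

To exclude $n=0$ and a blow-up, let a dot denote $d/d\chi$, where $d\chi=(1+W)d\zeta$, and set
\begin{equation}
x=\frac{W}{1+W},\qquad z=\frac{p}{n(1+W)}.
\end{equation}
Then
\begin{align}
\dot W/W&=2(p-1),\label{Wdot}\\
\dot p/p&=(1-\tfrac12\xi)(1-\xi)mz-(p-1),\label{pdot}\\
\dot z/z&=2mx-(1+\tfrac12\xi)(1-\xi)mz-(1+2x)(p-1).\label{zdot}
\end{align}
In $\D$ we have $\dot z/z\le2$, $\dot p/p\le z$ and $\dot W/W\le2p$. On any finite interval of $\chi$ these bound $z$, $p$ and $W$ in turn, and so they bound $n$ away from zero. Therefore every orbit that starts in $\D$ exists and stays in $\D$ for all later $\chi$.

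By (\ref{W}) and (\ref{Lambda}), both $W$ and $\Lambda$ increase strictly along it. This completes the proof of statement 1. It also leaves only two cases: either $W$ is bounded or $W\to\infty$. The next two subsections apply to every orbit in $\D$, including those with $\xi=0$.

\subsection{Bounded velocity: the core is at the origin}\label{bounded}

Suppose that $W\to u_0^2<\infty$. Then $\zeta\to\infty$, and by (\ref{W}) $p-1$ is integrable in $\zeta$. By (\ref{p}), $(\ln p)'$ is a positive function plus an integrable one, so $p$ has a limit, possibly infinite. As $p-1$ is integrable the limit is $1$, and so $mE$ is integrable too.

Since $nE\le p$, Eq.~(\ref{xi}) now bounds $(\ln\xi)'$ by $-2W$ plus an integrable function. Thus $\xi\to0$ exponentially. Because $mE=p(1-\xi)a^2$, the function $a^2$ is integrable. Eq.~(\ref{n}) gives
\begin{equation}
(\ln a)'=W-p(1-\xi)(1+a^2)=W-1+\text{an integrable function}.\label{aeq}
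\end{equation}
If $u_0>1$ then $a\to\infty$, which is impossible. So $u_0\le1$. Then $a$ has a limit by (\ref{aeq}), and this limit must be zero. We have shown that
\begin{equation}
(W,n,p,\xi)\to(u_0^2,1,1,0),\qquad\Lambda\to u_0^2\le1.\label{fixed}
\end{equation}
In particular $r\to0$, and both $u$ and $\tau$ tend to $u_0$. Two conclusions follow from the growth of $\Lambda$. A bounded vortex has $u_0^2>2\lambda$, and \emph{any orbit on which $\Lambda$ reaches $1$ has unbounded velocity}.

If $u_0<1$ then $a$ decays exponentially by (\ref{aeq}). So does $p-1$ by (\ref{p}), and then so does $u_0^2-W$. Therefore $v$ and $r$ are asymptotic to positive multiples of $e^{-(1-u_0^2)\zeta}$ and $e^{-(1+u_0^2)\zeta}$, which proves (\ref{sub}).

The points (\ref{fixed}) form a line of equilibria, with transverse eigenvalues
\[
-2(1-u_0^2),\qquad-(1+u_0^2),\qquad-2u_0^2.
\]
For $0<u_0<1$ these are all negative, so nearby orbits converge to nearby points of the line. Having a subsonic core is thus an open condition. The case $u_0=1$ is the critical core, which we treat in Section \ref{critical}.

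\subsection{Unbounded velocity: a wall at finite radius}\label{unbounded}

Suppose now that $W\to\infty$, so that $x\to1$. Since $u^2=\gamma^2(1-V^2)-1$ and $q\geq0$, Eq.~(\ref{Veq}) gives
\[
\dot V/V\ge1-V^2-2(1-x).
\]
Hence $V\to1$. As $V^2=mx$, it follows that $m\to1$ and $a\to\infty$. The quantity $p\xi a=q/u$ either vanishes identically or is proportional to $1/(rsu)$, which decreases inwards by (\ref{entropy}). So $\xi\to0$.

Eqs.~(\ref{pdot}) and (\ref{zdot}) therefore approach a damped Lotka-Volterra system,
\begin{align*}
\dot p/p&=(z-\tfrac12)-(p-\tfrac32)+o(1)\,z,\\
\dot z/z&=-(z-\tfrac12)-3(p-\tfrac32)+o(1)\,(1+p+z).
\end{align*}
The standard Lyapunov function for such systems \cite{Goh} is here
\[
H=3\big(p-\tfrac32\ln p\big)+z-\tfrac12\ln z,
\]
and it satisfies
\[
\dot H=-3(p-\tfrac32)^2-(z-\tfrac12)^2+o(1)\,(1+p^2+z^2).
\]
The sublevel sets of $H$ are compact, and its minimum is at $(p,z)=(\frac32,\frac12)$. Outside any neighborhood of this point, $\dot H$ is eventually below a negative constant. Hence $(p,z)\to(\frac32,\frac12)$.

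It follows that $u^2=px/z\to3$ and $\dot W/W\to1$. Then $\dot r/r=-c^2/(1+W)\sim-4/W$ is integrable. So $r$ tends to some $r_c>0$, with $\ln(r/r_c)\sim4/W$. Using $v^2\sim W$ and $\tau=pW/u$ we obtain (\ref{wall}).

In the coordinates $(1-x,\xi,p,z)$, in which $n=p(1-x)/z$, the $\chi$-flow is smooth at the limit point $(0,0,\frac32,\frac12)$. Its eigenvalues there are
\[
-1,\qquad-\tfrac52,\qquad-1\pm i\sqrt2.
\]
The wall is thus a hyperbolic sink. Ending on a wall is an open condition, and $\ln r_c$ depends continuously on the initial data.

\subsection{Bounds on the transition}\label{bounds}

A vortex with $\lambda\ge1/2$ has $\Lambda>1$ from the start, so it ends on a wall. In Appendix B we show that if $\lambda\le1/64$ then $\Lambda$ stays below $15.6\,\lambda<1/4$. Since $W\le\Lambda$, such a vortex has a subsonic core with $u_0<4\sqrt\lambda$.

The subsonic and wall phases are therefore disjoint, nonempty, open subsets of the half-line $\lambda>0$. They cannot cover it. The remaining values of $\lambda$ form a nonempty compact subset of $(1/64,1/2)$, and for each of them $u_0=1$.

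\section{The Critical Vortex}\label{critical}

\subsection{Reduction to the Kosterlitz-Thouless flow}

Near the end point $u_0=1$ we use the coordinates $X=\Lambda-1$, $y=a^2$, $p-1$ and $\xi$, all of which vanish there. The equations are analytic in these coordinates and read
\begin{equation}
\begin{aligned}
X'&=yF,& F&=\Lambda n\big[(1-\xi)E+W\big]=2+\dots,\\
y'&=2y(W-E),& W-E&=X+O(|y|+|p-1|+|\xi|),\\
p'&=y-2(p-1)+\dots,\qquad&\xi'&=-2\xi+\dots,
\end{aligned}\label{local}
\end{equation}
where the dots are of higher order. The eigenvalues are $0,0,-2,-2$.

We use the reduction theorem for center manifolds \cite[Ch.~5]{SSTC}. Suppose that a smooth vector field has an equilibrium whose eigenvalues have zero or negative real parts. Then there are local coordinates $(\mathbf x,\mathbf h)$, of any prescribed finite smoothness, in which
\[
\mathbf x'=f(\mathbf x),\qquad\mathbf h'=\big(A+g(\mathbf x,\mathbf h)\big)\mathbf h.
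\]
Here $A$ carries the eigenvalues with negative real part, $g(0,0)=0$, and $\M=\{\mathbf h=0\}$ is a center manifold. In particular $\mathbf h$ decays exponentially as long as the orbit stays in the neighborhood.

In our case $\M$ is a graph over $(X,y)$, so we may choose $\mathbf x=(\bar X,\bar y)$ to agree with $(X,y)$ on $\M$. The line of equilibria lies in $\M$. Thus $p-1$ and $\xi$ are $O(y)$ on $\M$, and
\begin{equation}
\bar X'=2\bar y\,\big(1+O(|\bar X|+|\bar y|)\big),\qquad\bar y'=2\bar y\,\big(\bar X+O(\bar y)\big).\label{KT}
\end{equation}
At leading order these are $X'=2a^2$ and $a'=Xa$, which are Kosterlitz's equations \cite{KT}.

The ratio of the two equations in (\ref{KT}) is a regular equation,
\[
d\bar y/d\bar X=\bar X+O(\bar X^2+|\bar y|).
\]
Let $\kappa$ be the value of $2\bar y$ at $\bar X=0$ on its solution through a given point. Then $\kappa$ is a continuously differentiable conserved quantity with nonvanishing gradient, and
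\begin{equation}
2\bar y=\bar X^2\big(1+O(\bar X)\big)+\kappa\,\big(1+O(\bar X)\big).\label{kappa}
\end{equation}

A critical vortex converges to the origin of these coordinates, so it has $\kappa=0$. Along it $y'/y\to0$, while $y-\bar y=O(|\mathbf h|)$ decays exponentially. So $\bar y\sim y>0$, and $\bar X$ increases to zero with $\bar X'\sim\bar X^2$. Therefore
\begin{equation}
X\sim-\frac1\zeta,\qquad a\sim\frac{1}{\sqrt2\,\zeta},\qquad p-1,\ \xi=O(\zeta^{-2}).\label{critorbit}
\end{equation}
Since $u^2=1+X+O(\zeta^{-2})$, $v\sim a$ and $\ln(\omega/r)\sim2\zeta$, this proves (\ref{crit}) and completes statement 2.

\subsection{Scaling near the transition}

Let $\lambda_*$ be critical and fix a small $a_0$. For $\lambda$ near $\lambda_*$, the vortex crosses the surface $a=a_0$ close to the point where the critical vortex does, with $\bar X<0$ and $\bar y>0$. The crossing point and the value of $r/\omega=q\tau^2/(4\pi\lambda^2)$ there are continuous in $\lambda$. The fate of the vortex is decided by the value $\kappa(\lambda)$ of the conserved quantity.

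If $\kappa=0$, the vortex is critical.

If $\kappa<0$, then by (\ref{kappa}) the orbit ends on the line of equilibria, at $u_0^2-1=\bar X\sim-\sqrt{-\kappa}$. The core is subsonic, and as $\kappa\to0$
\begin{equation}
\beta\sim\tfrac12\sqrt{-\kappa}.\label{below}
\end{equation}

If $\kappa>0$, then $\bar y$ never vanishes. The orbit passes the critical point and reaches $\bar X=\epsilon$ for a fixed small $\epsilon>0$. There $\Lambda>1$, so the vortex ends on a wall. The passage takes a time
\[
\Delta\zeta=\int\frac{1+O(|\bar X|+\kappa)}{\bar X^2+\kappa}\,d\bar X=\frac{\pi}{\sqrt\kappa}+O\Big(\ln\frac1\kappa\Big).
\]
During this time $-(\ln r)'=1+u^2=2+O(|\bar X|+\bar y+|\mathbf h|)$, and the error term integrates to $O(\ln(1/\kappa))$.

As $\kappa\to0$, the exit point converges to the point of $\M$ with $\bar X=\epsilon$ and $\kappa=0$. This point has $y>0$ and is a limit of points of $\D$, so it lies in $\D$. It also has $\Lambda>1$, so its own orbit ends on a wall. By the continuity found in Section \ref{unbounded}, the remaining change in $\ln r$ is bounded uniformly in $\kappa$. Altogether
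\begin{equation}
\ln\frac{\omega}{r_c}=\frac{2\pi}{\sqrt\kappa}+O\Big(\ln\frac1\kappa\Big).\label{above}
\end{equation}
This slow passage is the usual origin of essential singularities in renormalization group flows \cite{KT,KLSS}.

It remains to control $\kappa(\lambda)$. Center manifolds need not be analytic, but the critical surface $\kappa=0$ is. In Appendix C we show that near $\lambda_*$
\begin{equation}
\kappa(\lambda)=\Upsilon(\lambda)\,h(\lambda),\label{factor}
\end{equation}
with $\Upsilon$ continuous and nonvanishing and $h$ real analytic.

If the critical values had an accumulation point, $h$ would vanish identically near it, and so they would contain an interval. An end point of the maximal such interval is again critical and is again an accumulation point. The interval would then extend past it, a contradiction. The critical set is therefore discrete, and being compact it is finite. Together with Section \ref{bounds} this proves statement 3.

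In particular $h$ has a zero of finite order $k$ at $\lambda_*$, so that $\kappa\sim\kappa_0(\lambda-\lambda_*)^k$ with $\kappa_0\ne0$. The phase changes exactly when $\kappa$ changes sign, that is when $k$ is odd. Eqs.~(\ref{below}) and (\ref{above}) now give (\ref{scaling}) with $B=\frac12\sqrt{|\kappa_0|}$, and their product gives (\ref{universal}). This proves statement 4.

\section{Discussion}

The two phases of \cite{EK} have a simple description in terms of the running Reynolds number $\Lambda$, which always grows towards the center. If it saturates below $1$, the flow lands on a line of scale invariant cores with a continuously varying exponent $\beta$. The attracting part of this line ends where the inflow becomes sonic and rotation becomes a marginal perturbation. If $\Lambda$ passes $1$, the flow is driven to a single attractor, the wall, and $r_c$ is a dynamically generated scale. Near a transition $r_c$ is smaller than any power of $|\lambda-\lambda_*|$, so the transition will be hard to locate numerically by extrapolating $r_c$ to zero.

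Our results concern the first order equations, as do those of \cite{EK}. In a bounded core $\Sigma_1/\tau\to1$, which means that the viscous stress is as large as the enthalpy. Higher derivative terms are not negligible there, as was emphasized in \cite{Ev}. Whether the line of cores and its end point survive in a causal theory or in the full gravity dual is open. So are the uniqueness of the critical value, the proof that $k=1$, and the phase diagram with a nonzero energy flux.

\appendix

\section{The Solution at Infinity}

By (\ref{n}) and (\ref{bc}), $\theta=\sqrt n$ is a good coordinate on the orbit at large radius. We take as unknowns $p_1=p-2$, $E_1=E-2$ and $\Lambda$, so that
\[
W=\Lambda\theta/p^2,\qquad\xi=1-\theta^2E/p,\qquad\theta'=\theta m(E-W).
\]
Dividing (\ref{p}), (\ref{E}) and (\ref{Lambda}) by $\theta'$ gives
\begin{equation}
\theta\frac{dp_1}{d\theta}+p_1=\frac{E_1}{2}+R_1,\qquad\theta^3\frac{dE_1}{d\theta}+\frac{E_1}{2}=R_2,\qquad\frac{d\Lambda}{d\theta}=R_3,
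\end{equation}
where $R_3=\Lambda(\theta E^2/p+\Lambda/p^2)/(E-W)$. All of the $R_i$ are analytic in $(\theta,p_1,E_1,\Lambda)$ near $(0,0,0,2\lambda)$, and $R_1,R_2=O(|\theta|+|p_1|^2+|E_1|^2)$.

The homogeneous solutions $1/\theta$ and $e^{1/(4\theta^2)}$ are unbounded as $\theta\to0$. So a solution obeying (\ref{bc}) must satisfy
\begin{equation}
\begin{gathered}
p_1(\theta)=\frac1\theta\int_0^\theta\Big(\frac{E_1}{2}+R_1\Big)d\vartheta,\qquad
\Lambda(\theta)=2\lambda+\int_0^\theta R_3\,d\vartheta,\\
E_1(\theta)=\int_0^\theta e^{(\theta^{-2}-\vartheta^{-2})/4}\,R_2\,\frac{d\vartheta}{\vartheta^3}.
\end{gathered}\label{fix}
\end{equation}
The kernels for $p_1$ and $E_1$ have total weights $1$ and $2$.

Consider continuous functions on $[0,\theta_0]$ with $|p_1|,|E_1|,|\Lambda-2\lambda|\le\epsilon$. Take $\epsilon$ small, and then $\theta_0$ small compared to $\epsilon$. The right hand sides of (\ref{fix}) map this ball to itself, with Lipschitz constant $\frac12+O(\epsilon+\theta_0)$ in the supremum norm. There is therefore a unique fixed point. Any solution obeying (\ref{bc}) lies in the ball once $\theta_0$ is small enough, and so coincides with it. The estimates are uniform for $\lambda$ in a small complex disk, so the fixed point is analytic in $\lambda$.

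Applying the same estimates on $[0,\theta]$ gives $p_1,E_1,\Lambda-2\lambda=O(\theta)$, so the fixed point does obey (\ref{bc}). Then $R_2=\lambda\theta+O(\theta^2)$, and
\begin{equation}
E=2+2\lambda\sqrt n+O(n).\label{Eexp}
\end{equation}

\section{Small Reynolds Numbers}

We need two inequalities. Each holds at large radius, and we check that it cannot fail at a first point further in.

The first is
\begin{equation}
(1+3n)E>2,\label{b1}
\end{equation}
which holds initially by (\ref{Eexp}). Substituting $p=p\xi+nE$ in the first bracket of (\ref{E}), we may rewrite that equation as
\begin{align*}
(\ln E)'={}&(1+W)(1-nE)-(1-\xi)mE+2mW\\
&+\frac{\xi}{1-\xi}\Big[1+2W-\tfrac12(1+3n)E-WnE\Big].
\end{align*}
At a point where $(1+3n)E=2$ we have $nE\le\frac12$, and the last bracket is $W(2-nE)>0$. Moreover $1-\xi\le nE$ and $(\ln(1+3n))'=3nmE(E-W)$. Adding these,
\[
\big(\ln[(1+3n)E]\big)'\ge\tfrac12(1+W)+2nmE^2+mW(2-3nE)>0.
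\]
This proves (\ref{b1}).

The second is that, as long as $W\le\frac14$,
\begin{equation}
1-\xi<3n.\label{b2}
\end{equation}
It holds initially because $(1-\xi)/n=E/p\to1$. At a point of equality $E=3p\ge3$, and (\ref{xi}) gives
\[
(1-\xi)'=\xi\big[1+2W-\tfrac12(1+n)E\big]+\tfrac92\xi\,nmE\le\tfrac92nmE<6nm(E-W)=3n'.
\]
This proves (\ref{b2}).

Now follow a vortex with $\lambda\le1/64$ for as long as $\Lambda\le\frac14$. Then $W\le\sqrt n/4$, and by (\ref{b1})
\[
\nu\equiv W/E\le\tfrac18\sqrt n\,(1+3n)\le\tfrac12.
\]
So $n$ increases inwards, and by (\ref{n}), (\ref{Lambda}) and (\ref{b2})
\[
\frac{d\ln\Lambda}{dn}=\frac{1-\xi}{2n}+\frac{(2-\xi)\nu}{2n(1-\nu)}\le\frac{\min(1,3n)}{2n}+\frac{1+3n}{4\sqrt n}.
\]
The right hand side integrates over $0<n<1$ to $\frac32+\frac12\ln3$. Hence
\[
\Lambda\le2\sqrt3\,e^{3/2}\lambda<15.6\,\lambda<\tfrac14.
\]
Thus $\Lambda$ never reaches $\frac14$, and the bound holds along the whole vortex.

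\section{Analyticity of the Critical Surface}

Near the critical point we use $\ell=1/a$ as the independent variable, and as unknowns
\[
Y=\ell X+\sqrt2,\qquad\mathbf w=\ell\,(p-1,\xi).
\]
By (\ref{critorbit}), $Y$ and $\mathbf w$ tend to zero along a critical vortex. From (\ref{local}) we find
\begin{gather*}
\ell'=\ell(E-W)=\sqrt2-Y+O(|\mathbf w|+\ell^{-1}),\\
Y'=\ell^{-1}\big[(Y-\sqrt2)\ell'+F\big],\qquad\mathbf w'=-2\mathbf w+O(\ell^{-1}),
\end{gather*}
with $F=2+O(\ell^{-1})$. Therefore
\begin{equation}
\ell\frac{dY}{d\ell}=2Y+R_4,\qquad\frac{d\mathbf w}{d\ell}=-\sqrt2\,\mathbf w+\mathbf R_5.
\end{equation}
The remainders are analytic in $(\ell^{-1},Y,\mathbf w)$, and
\[
R_4=O(\ell^{-1}+|\mathbf w|+|Y|^2),\qquad\mathbf R_5=O(\ell^{-1}+|\mathbf w|^2+|Y|^2).
\]

We apply the Lyapunov-Perron method. The solutions that stay small for all $\ell\ge\ell_0$ are the small solutions of
\begin{equation}
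\begin{aligned}
Y(\ell)&=-\ell^2\int_\ell^\infty R_4\,\frac{dl}{l^3},\\
\mathbf w(\ell)&=e^{-\sqrt2(\ell-\ell_0)}\mathbf w_0+\int_{\ell_0}^\ell e^{-\sqrt2(\ell-l)}\,\mathbf R_5\,dl.
\end{aligned}
\end{equation}
Use the norm $\sup|Y|+L\sup|\mathbf w|$, with $L$ large enough to absorb the term of $R_4$ that is linear in $\mathbf w$. For large $\ell_0$ and small complex $\mathbf w_0$, the right hand sides define a contraction of a small ball. The fixed point is analytic in $\mathbf w_0$. On the section $\ell=\ell_0=1/a_0$ it therefore defines a real analytic graph $Y=G(\mathbf w)$. For large $\ell_0$ this graph contains the crossing point of the critical vortex.

An orbit through a real point of the graph has $\ell\to\infty$ with $Y$ and $\mathbf w$ bounded. It converges to the critical point, and so has $\kappa=0$. The flow is transverse to the section and $\kappa$ is conserved, so the restriction of $\kappa$ to the section has a nonvanishing gradient. Its zero set is thus a two-dimensional surface which contains the graph, and the two coincide near the crossing point. By Taylor's theorem in $Y$,
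\[
\kappa=\Upsilon\cdot\big(Y-G(\mathbf w)\big)
\]
there, with $\Upsilon$ continuous and nonzero.

By Appendix A, the analytic dependence of orbits on their initial data, and transversality, the point at which a vortex crosses the section is analytic in $\lambda$. Evaluating $Y-G(\mathbf w)$ at this point gives the analytic function $h(\lambda)$ in (\ref{factor}).

\begin{thebibliography}{99}

\bibitem{EK} J.~Evslin and C.~Krishnan, ``Vortices in (2+1)d Conformal Fluids,'' JHEP {\bf 1010} (2010) 028, arXiv:1007.4452.

\bibitem{BHMR} S.~Bhattacharyya, V.~E.~Hubeny, S.~Minwalla and M.~Rangamani, ``Nonlinear Fluid Dynamics from Gravity,'' JHEP {\bf 0802} (2008) 045.

\bibitem{Ev} J.~Evslin, ``Hydrodynamic Vortices and their Gravity Duals,'' arXiv:1201.6442.

\bibitem{Burgers} J.~Evslin, ``Slow Burgers Vortices in Hot Conformal Fluids,'' JHEP {\bf 1105} (2011) 096, arXiv:1103.5557.

\bibitem{GNSD} L.~Gavassino, P.~Niekamp, S.~Schlichting and G.~S.~Denicol, ``Stationary Couette-type flows in relativistic fluids,'' arXiv:2512.10420.

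\bibitem{Gelekva} A.~Gelekva, ``Special-relativistic Taylor-Couette flow: Viscous shear, radial heat conduction, and energy conservation,'' arXiv:2611.39995.

\bibitem{Goh} B.~S.~Goh, ``Global stability in many-species systems,'' Am.\ Nat.\ {\bf 111} (1977) 135.

\bibitem{SSTC} L.~P.~Shilnikov, A.~L.~Shilnikov, D.~V.~Turaev and L.~O.~Chua, \emph{Methods of Qualitative Theory in Nonlinear Dynamics, Part I}, World Scientific (1998).

\bibitem{KT} J.~M.~Kosterlitz and D.~J.~Thouless, ``Ordering, metastability and phase transitions in two-dimensional systems,'' J.\ Phys.\ C {\bf 6} (1973) 1181; J.~M.~Kosterlitz, ``The critical properties of the two-dimensional xy model,'' J.\ Phys.\ C {\bf 7} (1974) 1046.

\bibitem{KLSS} D.~B.~Kaplan, J.-W.~Lee, D.~T.~Son and M.~A.~Stephanov, ``Conformality Lost,'' Phys.\ Rev.\ D {\bf 80} (2009) 125005.

\end{thebibliography}

\end{document}
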